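\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\F{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Shadows of triple systems with large minimum degree]
{Shadows of triple systems with large minimum degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uredi and Zhao determined, up to $O(n)$, the smallest shadow of an $n$-vertex triple system with minimum degree at least $d\binom n2$, for every $d\ge 1/4$. We give a short direct proof of their theorem. Its two lower bounds come from evaluating one convex function at the two ends of an interval, and a single construction shows that both are sharp. The lower bounds are obtained for every $n\ge 3$, under the weaker assumption that the minimum degree is at least $d\binom{n-1}2$.
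\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be a \emph{triple system}, that is, a family of $3$-subsets of a finite set $V$. Its \emph{shadow} $\partial\F$ consists of the pairs covered by these triples. By the Kruskal--Katona theorem \cite{Kat,Kru}, in the form given by Lov\'asz \cite{Lov}, a system of at least $\binom t3$ triples covers at least $\binom t2$ pairs, for any real $t\ge 3$.

The extremal systems for that theorem use as few vertices as possible, so the answer changes if every vertex has to lie in many triples. Write $\F_v=\{F\setminus\{v\}: v\in F\in\F\}$ for the \emph{link} of a vertex $v$, and $\delta(\F)=\min_{v\in V}|\F_v|$ for the minimum degree. The following question arose in the work of Han, Zang, and Zhao \cite{HZZ} on tilings by complete $3$-partite $3$-graphs.

\begin{problem}\label{prob}
Given $0<d<1$, find the minimum of $|\partial\F|$ over all $n$-vertex triple systems $\F$ with $\delta(\F)\ge d\binom n2$.
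\end{problem}

F\"uredi and Zhao \cite{FZ} posed this problem for all uniformities, and solved it asymptotically for triple systems with $d\ge 1/4$. They also showed that extremal systems contain isolated cliques when $n$ is large compared with the prescribed degree. Liu, Lu, and Zhang \cite{LLZ1,LLZ2} have recently sharpened and generalized this second result. For the range $d\ge1/4$ we know of no earlier proof other than the one in \cite{FZ}.

In this note we give a simpler proof of the main theorem of F\"uredi and Zhao \cite[Theorem~3]{FZ}. The statement below is slightly stronger than theirs, in which the lower bound requires $\delta(\F)\ge d\binom n2$ and $n$ sufficiently large. Put
\[
d_*=\frac{47-5\sqrt{57}}{24}\approx 0.385 .
\]

\begin{theorem}\label{thm:main}
Let $1/4\le d<1$ and $n\ge 3$. Every $n$-vertex triple system $\F$ with $\delta(\F)\ge d\binom{n-1}2$ satisfies
\begin{equation}\label{eq:main}
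|\partial\F|\ge
\begin{cases}
\bigl(4\sqrt d-2d-1\bigr)\binom n2 & \text{if } d<d_*,\\[4pt]
\Bigl(\frac12+\sqrt{\frac{4d-1}{12}}\Bigr)\binom n2 & \text{if } d\ge d_*.
\end{cases}
\end{equation}
Conversely, for all large $n$ there is an $n$-vertex triple system of minimum degree at least $d\binom n2$ that attains this bound up to an additive $O(n)$.
\end{theorem}

The idea is to look at the graph of uncovered pairs. If it has density $q$ and maximum degree $x(n-1)$, then a count at one vertex gives
\[
q\le x\le 1-\sqrt d \qquad\text{and}\qquad q\le (1-x)^2+2x^2-d .
\]
By convexity, the last inequality remains true at one of the endpoints $x=1-\sqrt d$ and $x=q$. These two possibilities are the two bounds in \eqref{eq:main}.

The count is due to F\"uredi and Zhao: it is the complemented form of \cite[Proposition~7]{FZ}, and we include its short proof. Our examples are also theirs, apart from rounding and the treatment of odd $n$. What we simplify is the argument leading from the count to the theorem. In \cite{FZ} one first proves Theorem~\ref{thm:G} below, by locating the minimum degree on a parabola in four subcases. One then passes from the parameters $t$ and $r$ of that theorem to $d$ by estimating square roots, in two further cases. Sharpness uses three constructions and one more parameter. We instead compare the maximum degree with the unknown density $q$ itself. The lower bound then needs no intermediate theorem, no cases on the degree, and no error terms, and the construction needs no parity distinction.

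\medskip
The same argument, without normalization, also gives the exact result on graphs \cite[Theorem~6]{FZ}. We prove it for completeness, although Theorem~\ref{thm:main} no longer depends on it.

\begin{theorem}\label{thm:G}
Let $n\in\mathbb N$, let $t>1$ be real with $n/2\le t+1\le n$, and define $r\ge1$ by\footnote{The condition $t>1$ is automatic for $n\ge5$, and for $0\le t\le 1$ the requirement on triangles is empty. In \cite{FZ} any root $r\ge0$ is allowed. This only adds $r=0$ when $t=n/2-1$, which gives the same bound as $r=1$.}
\begin{equation}\label{eq:r}
\binom{n/2-1}2+3\binom r2=\binom t2 .
\end{equation}
If every vertex of an $n$-vertex graph $G$ lies in at least $\binom t2$ triangles, then
\[
e(G)\ge
\begin{cases}
\binom n2-(n-1-t)^2 & \text{if } r+t\le 5n/6,\\[4pt]
\frac n2\left(\frac n2+r-1\right) & \text{otherwise.}
\end{cases}
\]
The bound is attained up to an additive $O(n)$, and exactly if $n/2$, $t$ and $r$ are integers.
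\end{theorem}

Section~2 contains both proofs, which use no outside results. In Section~3 we comment on the case of equality and on the range $d<1/4$.

\medskip
\noindent\textbf{Notation.}
For real $y$ we write $\binom y2=y(y-1)/2$. For a graph $H$, we denote by $e(H)$ its number of edges, by $e_H(S)$ the number of edges inside a vertex set $S$, and by $N(v)$ the neighborhood of a vertex $v$. We set $N[v]=N(v)\cup\{v\}$.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:G}}

We begin with the count. Its last step is familiar from the maximum degree proof of Mantel's theorem.

\begin{proposition}\label{pro:count}
Let $\F$ be a triple system on an $n$-set $V$, let $H$ be the graph on $V$ formed by the pairs outside $\partial\F$, and let $\Delta$ be the maximum degree of $H$. Then
\[
\delta(\F)\le\binom{n-1-\Delta}2
\qquad\text{and}\qquad
e(H)\le\binom{n-1-\Delta}2-\delta(\F)+\Delta^2 .
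\]
\end{proposition}

\begin{proof}
Take a vertex $v$ of degree $\Delta$ in $H$, and let $S=V\setminus N[v]$. The pairs in $\F_v$ lie inside $S$ and are not edges of $H$, so $0\le e_H(S)\le\binom{n-1-\Delta}2-\delta(\F)$. Every other edge of $H$ meets $N(v)$, and there are at most $\Delta^2$ such edges.
\end{proof}

Nothing is lost in the last step when $H$ is regular and bipartite. This suggests the following examples.

\begin{construction}\label{cons}
For integers $0\le s\le b\le n/2$, let $H_{s,b}$ consist of an $s$-regular bipartite graph with two parts of size $b$, together with $n-2b$ isolated vertices. Let $\F_{s,b}$ be the family of independent triples of $H_{s,b}$.
\end{construction}

\begin{proposition}\label{pro:size}
We have $|\partial\F_{s,b}|\le\binom n2-sb$ and $\delta(\F_{s,b})\ge\binom{n-1-s}2-sb+s^2$.
\end{proposition}

\begin{proof}
We may assume $s\ge1$. None of the $sb$ edges of $H_{s,b}$ is in the shadow. If $v$ is not isolated, then exactly $s^2$ edges meet $N(v)$, and the other $sb-s^2$ avoid $N[v]$. Hence $v$ lies in $\binom{n-1-s}2-sb+s^2$ independent triples. An isolated vertex $z$ lies in at least as many, because an independent triple containing $v$ but not $z$ stays independent when $v$ is replaced by $z$.
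\end{proof}

As $b\le n/2$, it follows in particular that
\begin{equation}\label{eq:Q}
\delta(\F_{s,b})\ge Q(s):=\binom{n-1-s}2-\frac{sn}2+s^2=\binom{n-1}2-\frac32\,s(n-1-s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\psi(y)=1-3y+3y^2$ decreases strictly from $1$ to $1/4$ on $[0,1/2]$. Define $\alpha,\beta\in(0,1/2]$ by
\[
(1-\alpha)^2=d=\psi(\beta).
\]
The two coefficients in \eqref{eq:main} are $1-2\alpha^2$ and $1-\beta$.

\smallskip
\noindent\textbf{The lower bound.}
With $H$ and $\Delta$ as in Proposition~\ref{pro:count}, write $e(H)=q\binom n2$ and $\Delta=x(n-1)$. Then $q\le x$, because the average degree is at most $\Delta$. Since $0\le x\le1$, we have
\[
0\le\binom{n-1-\Delta}2-\delta(\F)\le\bigl((1-x)^2-d\bigr)\binom{n-1}2
\qquad\text{and}\qquad
\Delta^2\le2x^2\binom n2 .
\]
Thus $(1-x)^2\ge d$, and Proposition~\ref{pro:count} gives
\[
q\le x\le\alpha\qquad\text{and}\qquad q\le g(x):=(1-x)^2+2x^2-d .
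\]
The function $g$ is convex, so $q\le g(\alpha)$ or $q\le g(q)$. The first inequality says that $q\le2\alpha^2$. The second says that $\psi(q)\ge d$, and then $q\le\beta$ because $q\le\alpha\le1/2$. Therefore
\[
|\partial\F|=(1-q)\binom n2\ge\bigl(1-\max\{2\alpha^2,\beta\}\bigr)\binom n2 .
\]
To identify the maximum, note that $2\alpha^2\le1/2$, so $2\alpha^2-\beta$ has the sign of
\[
\psi(\beta)-\psi(2\alpha^2)=(1-\alpha)^2-1+6\alpha^2-12\alpha^4=\alpha(1-2\alpha)(6\alpha^2+3\alpha-2).
\]
The last factor is positive exactly when $\alpha>(\sqrt{57}-3)/12$, that is, when $d<d_*$. This proves \eqref{eq:main}.

\smallskip
\noindent\textbf{Sharpness.}
Let $n$ be large. If $d<d_*$, take $s=b=\lfloor\alpha n\rfloor-2$. Then $sb=2\alpha^2\binom n2-O(n)$, and
\[
\delta(\F_{s,b})\ge\binom{n-1-s}2\ge\binom{\sqrt d\,n+1}2\ge d\binom n2 .
\]
If $d\ge d_*$, then $d>1/3=\psi(1/3)$, so $\beta<1/3$. Take $k=\lfloor\beta n\rfloor$, $s=k-2$ and $b=\lfloor n/2\rfloor$. Then $sb=\beta\binom n2-O(n)$, and by \eqref{eq:Q},
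\[
2\delta(\F_{s,b})\ge 2Q(k-2)=n^2\psi(k/n)+3(n-3k)+8\ge n^2\psi(\beta)=dn^2 .
\]
In both cases $|\partial\F_{s,b}|\le\binom n2-sb$ is within $O(n)$ of the bound in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Put $u=n-1-t\in[0,n/2]$ and $w=n/2-r\le n/2-1$. The two bounds to be proved are $\binom n2-u^2$ and $\binom n2-nw/2$. The role of $g$ is now played by the convex function
\[
P(y)=\binom{n-1-y}2-\binom t2+y^2 .
\]
Equation \eqref{eq:r} says that $Q(w)=\binom t2$, so
\begin{equation}\label{eq:sign}
P(y)-\frac{ny}2=Q(y)-Q(w)=\frac32\,(w-y)(n-1-w-y).
\end{equation}
For $y<n/2$ this has the sign of $w-y$. Since $P(0)\ge0$ and $P(u)=u^2\le nu/2$, we get $0\le w\le u$ (the last inequality is clear if $u=n/2$).

Apply Proposition~\ref{pro:count} to the family $\F$ of triangles of $G$, and let $a=2e(H)/n$. It gives $a\le\Delta\le u$ and $e(H)\le P(\Delta)$. If $P(\Delta)\le P(u)$, then $e(H)\le u^2$. Otherwise $a<u\le n/2$, and $na/2\le P(a)$ by convexity, so $a\le w$ by \eqref{eq:sign}. Hence
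\[
e(G)\ge|\partial\F|\ge\binom n2-\max\{u^2,nw/2\}.
\]
This is the stated bound, because
\begin{equation}\label{eq:compare}
u^2-\frac{nw}2=P(u)-P(w)=\frac32\,(u-w)\Bigl(\frac{5n}6-r-t\Bigr).
\end{equation}

For sharpness, let $G$ be the complement of $H_{s,b}$, where either $s=b=\lfloor u\rfloor$, or $s=\lfloor w\rfloor$ and $b=\lfloor n/2\rfloor$. By Proposition~\ref{pro:size}, \eqref{eq:Q} and \eqref{eq:sign}, every vertex of $G$ lies in at least $\binom t2$ triangles. The number $sb$ of missing edges is $u^2-O(n)$ or $nw/2-O(n)$, respectively, with no error term when $n/2$, $t$ and $r$ are integers.
\end{proof}

\section{Concluding remarks}

The two endpoints in the proof explain why Theorem~\ref{thm:main} has two regimes. At $x=\alpha$ some link is as close to a clique as possible, as in the union of two overlapping cliques. At $x=q$ the graph of uncovered pairs is regular. The polynomial that appears there is the one in Goodman's formula \cite{Goo}: in a regular graph of density $q$, the proportion of triples that are triangles or independent sets is $\psi(q)+o(1)$. So a regular graph of given density has the most independent triples when it has no triangles, as in Construction~\ref{cons}.

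For $d<1/4$ the inequality $\psi(q)\ge d$ holds for every $q$, so the second endpoint gives no information. Our argument therefore does not settle Problem~\ref{prob} in that range. F\"uredi and Zhao \cite{FZ} suggest that optimal systems there arise by adding disjoint cliques to those of Theorem~\ref{thm:main}. See \cite{LLZ1,LLZ2} for results in this direction when $n$ is large compared with the prescribed degree.

\end{document}
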